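\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{question*}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{theorem}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\fac}{\operatorname{Fac}}
\newcommand{\Rad}{\operatorname{rad}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau\text{-}tilt}}}
\newcommand{\ftors}{\operatorname{\mathsf{f\text{-}tors}}}
\newcommand{\Tree}{\overrightarrow{\mathbb{T}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
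\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Support $\tau$-tilting posets of tree quiver algebras]
{A short proof of the Aihara--Kase theorem on support $\tau$-tilting posets of tree quiver algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aihara and Kase described, by quivers and relations, the finite dimensional algebras whose support $\tau$-tilting poset is isomorphic to that of a tree quiver algebra.
We give a short and elementary proof of their theorem.
The only result we import from $\tau$-tilting theory is the correspondence between support $\tau$-tilting modules and functorially finite torsion classes.
\end{abstract}

\maketitle

\section*{Introduction}

The tilting modules over a finite dimensional algebra form a poset, and Happel and Unger showed that for a path algebra this poset recovers the quiver up to multiple arrows \cite{HU}.
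For a general algebra there may be very few tilting modules.
A better invariant is the larger poset $\sttilt\Lambda$ of support $\tau$-tilting modules, due to Adachi, Iyama and Reiten \cite{AIR}.
This suggests the following problem.

\begin{question*}
Given an algebra $A$, which algebras $\Lambda$ satisfy $\sttilt\Lambda\simeq\sttilt A$?
\end{question*}

Aihara and Kase solved it when $A$ is the path algebra of a tree \cite{AK}.
The purpose of this paper is to give a simpler proof of their result.

\begin{maintheorem*}[Corollary \ref{main}]
Let $\Tree$ be a tree quiver, and let $\Lambda=kQ/I$, where $k$ is an algebraically closed field, $Q$ is a finite quiver and $I$ is an admissible ideal.
Write $Q^\circ$ for $Q$ with its loops deleted.
Then the posets $\sttilt\Lambda$ and $\sttilt k\Tree$ are isomorphic exactly when
\begin{enumerate}[{\rm (a)}]
\item $Q^\circ\simeq\Tree$;
\item every arrow $\alpha:i\to j$ of $Q^\circ$ satisfies $e_i\Lambda\alpha=\alpha\Lambda e_j$;
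\item no path of $Q^\circ$ lies in $I$.
\end{enumerate}
\end{maintheorem*}

In \cite{AK}, the necessity of (a) and (b) rests on mutation and on a computation of Auslander--Reiten translates.
The necessity of (c) takes a classification of $\tau$-rigid modules in type $A_n$ and an induction on $n$.
Sufficiency is proved with two-term silting complexes and $g$-vectors, and again, more briefly, by iterating the central reduction theorem of Eisele, Janssens and Raedschelders \cite{EJR}.
Kase later extended the necessary conditions to a wider class of algebras \cite{Ka}, using mutation and Jasso's reduction \cite{J}.

We need none of these results. We work with torsion classes throughout, and the proof consists of three observations.
\begin{itemize}
\item One has $e_i\Lambda e_j=0$ if and only if the largest torsion class containing no simple module except $S_i$ lies in the smallest torsion class containing all simple modules except $S_j$. So the poset detects arrows and non-zero paths (Lemma \ref{invariance}).
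\item For an algebra with two vertices, a single explicit module yields both the uniqueness of an arrow and the equality (b) (Lemma \ref{twovertices}).
\item Under (a), (b) and (c), a module $X$ and its largest quotient killed by the loops lie in the same torsion classes. This gives sufficiency in one step (Theorem \ref{reduction}).
\end{itemize}
Remark \ref{credit} records which ideas come from earlier work.

\subsection*{Notation}
We keep $k$, $\Lambda=kQ/I$ and $Q^\circ$ as in the Main Theorem.
A tree quiver is a finite quiver whose underlying graph is a tree.

\begin{enumerate}[(1)]
\item Modules are finite dimensional right modules, and $\mod\Lambda$ is their category.
For a module $M$, the subcategory $\fac M$ consists of the quotients of the modules $M^{\oplus r}$ $(r\geq0)$.

\item A vertex $i\in Q_0$ gives an idempotent $e_i$, a projective module $P_i=e_i\Lambda$ with simple top $S_i$, and a local algebra $R_i:=e_i\Lambda e_i=ke_i\oplus\Rad R_i$.

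\item Paths are composed from left to right, so those from $i$ to $j$ span $e_i\Lambda e_j$.
For an arrow $\alpha:i\to j$, the equality in (b) thus reads $R_i\alpha=\alpha R_j$.
Since $I$ is admissible, the arrows are linearly independent modulo $\Rad^2\Lambda$.

\item For $V\subseteq Q_0$, we let $\Lambda_V$ be the quotient of $\Lambda$ by the ideal generated by all $e_\ell$ with $\ell\notin V$.
It is presented by the full subquiver of $Q$ on $V$ and an admissible ideal.
\end{enumerate}

\section{Preliminary}

In this section we replace $\sttilt\Lambda$ by a poset of torsion classes, and describe some of its elements in terms of the order.

\subsection{Support $\tau$-tilting modules and torsion classes}
A module $M$ is \emph{support $\tau$-tilting} if $\Hom_\Lambda(M,\tau M)=0$ and $M$ has as many non-isomorphic indecomposable summands as non-isomorphic composition factors.
The isomorphism classes of basic such modules form the poset $\sttilt\Lambda$, in which $M\geq M'$ means $\fac M\supseteq\fac M'$.

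\begin{definition}
A \emph{torsion class} is a full subcategory of $\mod\Lambda$ which contains $0$ and is closed under quotients and extensions.
We write $\ftors\Lambda$ for the set of torsion classes of the form $\fac M$ with $M\in\mod\Lambda$, ordered by inclusion.
\end{definition}

These are precisely the functorially finite torsion classes.
The next theorem is the only result that we quote.

\begin{theorem}[{\cite[Proposition 1.1, Theorem 2.7]{AIR}}]\label{AIR}
The map $M\mapsto\fac M$ is a poset isomorphism $\sttilt\Lambda\to\ftors\Lambda$.
\end{theorem}

\subsection{Two families of torsion classes}
For $V\subseteq Q_0$, the subcategory $\mod\Lambda_V=\fac\Lambda_V$ consists of the modules whose composition factors are among the $S_i$ with $i\in V$.
Hence it belongs to $\ftors\Lambda$, and
\begin{equation}\label{interval}
\ftors\Lambda_V=\{\cT\in\ftors\Lambda\mid \cT\subseteq\mod\Lambda_V\}.
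\end{equation}
We put $\cS_i:=\mod\Lambda_{\{i\}}$.

The subcategory $\fac P_i$ consists of the modules $X$ with $\Hom_\Lambda(X,S_j)=0$ for all $j\neq i$, so it belongs to $\ftors\Lambda$ as well.

\begin{lemma}\label{order}
In the poset $\ftors\Lambda$, the following hold.
\begin{enumerate}[{\rm (1)}]
\item The minimal non-zero elements are the $\cS_i$ $(i\in Q_0)$.
\item $\mod\Lambda_V$ is the smallest element containing $\cS_i$ for all $i\in V$.
\item $\fac P_i$ is the largest element containing no $\cS_j$ with $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
A torsion class containing $S_i$ for all $i\in V$ contains $\mod\Lambda_V$, since it is closed under extensions.
This proves (2), and shows that $\cS_i\subseteq\cT$ if and only if $S_i\in\cT$.
Every non-zero torsion class contains a simple module, which gives (1).
If $\cT$ contains no $S_j$ with $j\neq i$, then no module in $\cT$ maps onto such an $S_j$, so $\cT\subseteq\fac P_i$.
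This gives (3).
\end{proof}

\section{Split-by-nilpotent extensions and torsion classes}

Suppose that $\Lambda=A\oplus L$ for a subalgebra $A$ and a nilpotent ideal $L$, that is, $\Lambda$ is a \emph{split-by-nilpotent extension} of $A$.
Using $A\simeq\Lambda/L$, we identify $\mod A$ with the category of $\Lambda$-modules killed by $L$.
A $\Lambda$-module $X$ gives two $A$-modules: its restriction $X_A$ and its quotient $\overline{X}:=X/XL$.

\begin{theorem}\label{reduction}
Assume that $L=AZ$ for a subspace $Z\subseteq L$ whose elements commute with all elements of $A$.
Then $\cT\mapsto\cT\cap\mod A$ is a poset isomorphism $\ftors\Lambda\to\ftors A$.
\end{theorem}

\begin{proof}
For any $\Lambda$-module $Y$ we have $YL=\sum_{z\in Z}Yz$, and multiplication by $z\in Z$ induces an $A$-linear map $Y/YL\to YL/YL^2$.
Hence $YL/YL^2\in\fac\overline{Y}$.
Taking $Y=X,XL,XL^2,\dots$, we see that all factors of the finite filtration $X\supseteq XL\supseteq XL^2\supseteq\cdots$ lie in $\fac\overline{X}$.
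Moreover, $\overline X$ is a quotient of both $X$ and $X_A$.
So for torsion classes $\cT$ of $\mod\Lambda$ and $\cU$ of $\mod A$,
\begin{equation}\label{test}
X\in\cT\iff\overline{X}\in\cT,
\qquad
X_A\in\cU\iff\overline{X}\in\cU.
\end{equation}
Since restriction is exact, $\widehat{\cU}:=\{X\in\mod\Lambda\mid X_A\in\cU\}$ is a torsion class.
By (\ref{test}), the order preserving maps $\cT\mapsto\cT\cap\mod A$ and $\cU\mapsto\widehat{\cU}$ are inverse to each other.

It remains to see that both maps preserve the classes of the form $\fac M$.
If $\cT=\fac M$, then $\cT\cap\mod A=\fac\overline{M}$.
If $\cU=\fac N$, put $M:=N\otimes_A\Lambda$.
Then $\overline{M}\simeq N$, so $M\in\widehat{\cU}$ by (\ref{test}).
For $X\in\widehat{\cU}$, an $A$-linear surjection $N^{\oplus r}\to X_A$ induces a $\Lambda$-linear surjection $M^{\oplus r}\to X$.
Thus $\widehat{\cU}=\fac M$.
\end{proof}

\section{Main results}

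We first prove that the conditions (a), (b) and (c) are necessary, beginning with the case of two vertices.

\begin{lemma}\label{twovertices}
Let $Q_0=\{1,2\}$ and let $\alpha:1\to2$ be an arrow.
Assume that every $\cT\in\ftors\Lambda$ with $\cT\subsetneq\fac P_1$ is contained in $\cS_1$.
Then $e_1\Lambda e_2=R_1\alpha=\alpha R_2$, and $\alpha$ is the only arrow from $1$ to $2$.
\end{lemma}

\begin{proof}
Put $B:=e_1\Lambda e_2$.
Since $(\Rad R_1)B\subseteq\Rad^2\Lambda$ does not contain $\alpha$, we can choose $c_1=\alpha,c_2,\dots,c_s\in B$ whose classes form a basis of $B/(\Rad R_1)B$.
Then $B=\sum_tR_1c_t$ by Nakayama's lemma.
Set
\[
c:=(c_1,\dots,c_s)\in P_1^{\oplus s},\qquad U:=P_1^{\oplus s}/c\Lambda .
\]
Note that a homomorphism $P_1^{\oplus s}\to X$ is given by elements $x_1,\dots,x_s\in Xe_1$, and sends $c$ to $\sum_tx_tc_t$.

We show that $\fac U$ is a torsion class.
For $X\in\fac P_1$ we have $Xe_2=Xe_1B=\sum_tXe_1c_t$.
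A homomorphism $c\Lambda\to X$ sends $c$ into $Xe_2$, so it extends to $P_1^{\oplus s}$.
Hence $\Ext^1_\Lambda(U,X)=0$.
Now let $0\to X\to Y\to X'\to0$ be exact with $X,X'\in\fac U\subseteq\fac P_1$.
A surjection $U^{\oplus r}\to X'$ then lifts to $Y$, so $Y$ is a quotient of $X\oplus U^{\oplus r}$ and lies in $\fac U$.

Next, a homomorphism $U\to P_1$ is given by elements $x_t\in R_1$ with $\sum_tx_tc_t=0$.
By the choice of the $c_t$, all $x_t$ lie in $\Rad R_1$, so the image is contained in $\Rad P_1$.
Therefore $\fac U\subsetneq\fac P_1$.

The assumption now gives $Ue_2=0$, that is, $B^{\oplus s}=cR_2$.
A non-zero cyclic module over the local algebra $R_2$ is indecomposable, whence $s=1$ and $B=R_1\alpha=\alpha R_2$.
In particular $B\subseteq k\alpha+\Rad^2\Lambda$, which excludes a second arrow from $1$ to $2$.
\end{proof}

The following lemma says what an isomorphism of posets preserves.

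\begin{lemma}\label{invariance}
Let $\Gamma=kQ'/I'$ with $Q'$ finite and $I'$ admissible, and let $\rho:\ftors\Lambda\to\ftors\Gamma$ be a poset isomorphism.
Then we can identify $Q_0$ with $Q'_0$ so that the following hold for all $V\subseteq Q_0$ and $i,j\in V$.
\begin{enumerate}[{\rm (1)}]
\item $\rho$ restricts to an isomorphism $\ftors\Lambda_V\to\ftors\Gamma_V$, which sends $\cS_i$ to $\cS_i$ and $\fac(e_i\Lambda_V)$ to $\fac(e_i\Gamma_V)$.
\item $e_i\Lambda_Ve_j=0$ if and only if $e_i\Gamma_Ve_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{order} (1), we can match the vertices so that $\rho(\cS_i)=\cS_i$ for all $i$.
Then $\rho(\mod\Lambda_V)=\mod\Gamma_V$ for all $V$ by Lemma \ref{order} (2).
The assertion (1) follows from (\ref{interval}) and from Lemma \ref{order} (3) applied to $\Lambda_V$ and $\Gamma_V$.
This implies (2), because
\[
e_i\Lambda_Ve_j=0\iff\fac(e_i\Lambda_V)\subseteq\mod\Lambda_{V\setminus\{j\}},
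\]
and likewise for $\Gamma$.
\end{proof}

From now on, $\Tree$ is a tree quiver, and (a), (b), (c) are the conditions of the Main Theorem.

\begin{proposition}\label{necessary}
If $\ftors\Lambda\simeq\ftors k\Tree$, then {\rm (a)}, {\rm (b)} and {\rm (c)} hold.
\end{proposition}

\begin{proof}
We apply Lemma \ref{invariance} with $\Gamma=k\Tree$.

(a) Let $i\neq j$ and $V=\{i,j\}$.
Then $e_i\Lambda_Ve_j\neq0$ if and only if $Q$ has an arrow $i\to j$, and similarly for $\Gamma$.
By Lemma \ref{invariance} (2), $Q$ has an arrow $\alpha:i\to j$ if and only if $\Tree$ has one.
In that case $\Gamma_V$ is the path algebra of $i\to j$, and the only indecomposable modules in $\fac(e_i\Gamma_V)$ are $e_i\Gamma_V$ and $S_i$.
So every torsion class properly contained in $\fac(e_i\Gamma_V)$ is contained in $\cS_i$.
By Lemma \ref{invariance} (1), the algebra $\Lambda_V$ satisfies the assumption of Lemma \ref{twovertices}.
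Hence $\alpha$ is the only arrow from $i$ to $j$, and we obtain $Q^\circ\simeq\Tree$.

(b) Lemma \ref{twovertices} also gives $e_i\Lambda_V\alpha=\alpha\Lambda_Ve_j$.
Since $Q^\circ$ is a tree, no path from $i$ to $j$ visits a third vertex.
Thus the projection $e_i\Lambda e_j\to e_i\Lambda_Ve_j$ is bijective, and $e_i\Lambda\alpha=\alpha\Lambda e_j$.

(c) Let $w$ be any path of $Q^\circ$, say from $p$ to $q$.
Then $e_p\Gamma e_q\neq0$, so $e_p\Lambda e_q\neq0$ by Lemma \ref{invariance} (2) with $V=Q_0$.
Every path of $Q$ from $p$ to $q$ is $w$ with loops inserted, and (b) allows us to move these to the left.
Hence $e_p\Lambda e_q=R_pw$, and $w$ is non-zero in $\Lambda$.
\end{proof}

For the converse, we check that Theorem \ref{reduction} applies.

\begin{lemma}\label{sufficient}
If {\rm (a)}, {\rm (b)} and {\rm (c)} hold, then $\Lambda$ is a split-by-nilpotent extension of a subalgebra $A\simeq k\Tree$, and the assumption of Theorem \ref{reduction} is satisfied.
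\end{lemma}

\begin{proof}
Let $A$ be the image of $kQ^\circ$ in $\Lambda$, and put
\[
Z:=\{z\in\Rad\Lambda\mid az=za\text{ for all }a\in A\},\qquad L:=AZ=ZA.
\]
Then $A+L$ is a subalgebra of $\Lambda$, and $L$ is a nilpotent ideal of $A+L$.

We show that $L$ contains every loop $\varepsilon$, say at the vertex $i$.
For an arrow $\alpha:u\to v$ of $Q^\circ$, intersecting both sides of (b) with $\Rad^2\Lambda$ gives $(\Rad R_u)\alpha=\alpha(\Rad R_v)$.
Starting from $z_i:=\varepsilon$ and moving away from $i$ along the tree, we can therefore choose $z_v\in\Rad R_v$ for all vertices $v$ so that $z_u\alpha=\alpha z_v$ for every arrow $\alpha:u\to v$ of $Q^\circ$.
Then $z:=\sum_vz_v$ lies in $Z$, and $\varepsilon=e_iz\in L$.
It follows that $\Lambda=A+L$.

It remains to show that the surjection $kQ^\circ\to A\to\Lambda/L$ is injective; then $A\simeq kQ^\circ$ and $\Lambda=A\oplus L$.
There is at most one path of $Q^\circ$ with given source and target, so the kernel is spanned by paths.
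Suppose that it contains a path $w$ from $p$ to $q$.
In $\Lambda$ we then have $w\in e_pLe_q=Ze_pAe_q=Zw$.
Thus $w=zw$ for a nilpotent element $z$, whence $w=0$.
This contradicts (c).
\end{proof}

We can now deduce the Main Theorem.

\begin{corollary}\label{main}
There is a poset isomorphism $\sttilt\Lambda\simeq\sttilt k\Tree$ if and only if {\rm (a)}, {\rm (b)} and {\rm (c)} hold.
\end{corollary}

\begin{proof}
By Theorem \ref{AIR}, we may replace $\sttilt$ by $\ftors$.
Necessity is Proposition \ref{necessary}.
Sufficiency follows from Lemma \ref{sufficient} and Theorem \ref{reduction}.
\end{proof}

\begin{remark}\label{credit}
The proofs above use several ideas from earlier work. Numbers refer to the arXiv versions.
\begin{enumerate}[(1)]
\item From \cite{AK} we take the labelling of the vertices by the minimal non-zero elements, the passage to quotients with two vertices, the splitting of $\Lambda$ over $kQ^\circ$, and the transport of a loop along the tree.
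In \cite[Remark 3.12]{AK} this transport is applied deep in the radical, so as to produce a central element to which \cite{EJR} applies, and the process is repeated.
Theorem \ref{reduction} asks only that $Z$ commute with $A$, which lets us remove all loops at once.

\item Lemma \ref{invariance} is in substance due to Kase \cite[Section 3]{Ka}, who also restated (c) in terms of the supports of the projective modules.
His argument counts neighbours in the Hasse quiver and uses \cite{J}.
Here Lemma \ref{order} takes its place.

\item The module $U$ in Lemma \ref{twovertices} is the cokernel that occurs in the mutation of $\Lambda$ at $P_2$ \cite{AIR}, although no theorem on mutation is needed.
The argument that $\Ext^1_\Lambda(U,\fac U)=0$ makes $\fac U$ a torsion class is that of Auslander and Smal{\o} \cite{AS}.

\item The map $\cT\mapsto\cT\cap\mod(\Lambda/L)$ is known to be a bijection on torsion classes when $L$ is generated by central elements of the radical; see \cite[Corollary 5.21]{DIRRT} and \cite{Ki}.
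The filtration by the powers of an ideal is used for a similar purpose in \cite[Section 7]{CD}.
Tensor products with a local algebra, which are basic examples for Theorem \ref{reduction}, are studied in \cite{AH}.
\end{enumerate}
\end{remark}

\begin{remark}
The same proofs work with the lattice of all torsion classes in place of $\ftors$.
Hence (a), (b) and (c) also characterize the algebras $\Lambda$ whose lattice of torsion classes is isomorphic to that of $k\Tree$.
\end{remark}

\end{document}
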